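# Prismatic F-crystals on log regular formal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Liu proved that log prismatic $F$-crystals on the ring of integers of a $p$-adic field classify lattices in semistable Galois representations. We extend this classification to all log regular $p$-adic formal schemes that are flat over $\mathbb Z_p$ and $F$-finite modulo $p$. Toric singularities, non-reduced special fibres and horizontal boundaries are allowed. Apart from a condition on boundary monodromy, membership in the essential image is decided by finitely many Galois representations of fields with perfect residue field.

## 1. Introduction

Fix any prime $p$. A *$p$-adic field* is a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field.

### Known results

For a $p$-adic field $F$, Bhatt–Scholze [BS23] identify prismatic $F$-crystals on $\mathcal O_F$ with lattices in crystalline representations. Du–Liu [DL] identify log prismatic $F$-crystals with lattices in semistable representations. The strongest extensions known to me are the following.

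* Guo–Reinecke [GR] and Du–Liu–Moon–Shimizu [DLMS1] treat smooth formal schemes over $\mathcal O_F$.
* Du–Liu–Moon–Shimizu [DLMS2] treat semistable formal schemes, and show that semistability can be tested at the generic points of the special fibre. Guo–Yang [GY] give criteria at classical points in the smooth and semistable cases.
* Guo [Guo, Theorems A and D] treats crystalline local systems on regular formal schemes over $\mathcal O_F$, without log structure.
* For semistable formal schemes with horizontal boundary, Inoue [In] proves that étale realization is fully faithful. He poses the problem of finding its essential image [In, Remark 1.6].

### The results

Throughout, $X$ is a noetherian $p$-adic formal scheme with an fs log structure $M_X$. We assume that $X$ is flat over $\mathbb Z_p$, that Frobenius is finite on $X_{p=0}$, and that $X$ is log regular in the sense of Kato [Ka].

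A *local system* is a compatible family of Kummer étale $\mathbb Z_p$-local systems on the log schemes $\operatorname{Spec}R[1/p]$, where $\operatorname{Spf}R\to X$ is étale and has a chart. For $X$ of finite type this is a Kummer étale local system on the generic fibre. It is *$p$-Kummer* if the prime-to-$p$ parts of the log inertia groups act trivially. There is no log inertia when the log structure is trivial on the generic fibre.

A *test point* is a map $x:\operatorname{Spf}\mathcal O_F\to X$, with $F$ a $p$-adic field, such that no section of $x^*M_X$ maps to $0$. A local system $L$ is *good at $x$* if $L_x[1/p]$ is semistable, and is moreover crystalline when $x^*M_X$ is trivial.

**Theorem A.** *Étale realization, from analytic log prismatic $F$-crystals on $X$ to local systems, is fully faithful. There is a finite set $\Sigma$ of test points such that, for every local system $L$, the following are equivalent.*

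*(a) $L$ is in the essential image.*

*(b) Log inertia acts unipotently on $L$, and $L$ is good at every test point.*

*(c) $L$ is $p$-Kummer and good at every point of $\Sigma$.*

*If $X$ is topologically of finite type over $W(k)$, with $k$ perfect, these are also equivalent to:*

*(d) $L$ is $p$-Kummer and good at every classical test point, that is, every one defined over a finite extension of $W(k)[1/p]$.*

The set $\Sigma$ is explicit. It is built from the following special case.

**Theorem B.** *Let $K$ be a complete discretely valued field of mixed characteristic, with uniformizer $\pi$. Let $t_1,\dots,t_d\in\mathcal O_K$ lift a $p$-basis of its residue field. For $a\in\{0,1\}^d$, let $K_a$ be the $p$-adic field obtained by completing*
$$K\big((t_1+a_1\pi)^{1/p^\infty},\dots,(t_d+a_d\pi)^{1/p^\infty}\big).$$
*Prismatic $F$-crystals on $\mathcal O_K$ with the standard (resp. trivial) log structure are equivalent to the $\mathbb Z_p$-representations of $G_K$ that are semistable (resp. crystalline) over all $2^d$ fields $K_a$.*

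The equivalence of (a), (b) and (d) gives the following.

**Corollary C.** *Let $X$ be log smooth over the ring of integers of a $p$-adic field with its standard log structure. Analytic log prismatic $F$-crystals on $X$ are equivalent to local systems that have unipotent boundary monodromy and are semistable at all classical points off the boundary. In particular, the category depends only on the log generic fibre.*

### What is new

All the earlier theorems listed above concern regular formal schemes, and the logarithmic ones assume a reduced special fibre. Theorem A removes both restrictions. It also answers Inoue's problem by a pointwise description of the essential image; I do not compare this description with his period-sheaf definition of semistability. Guo [Guo, §1.3] announces joint work with Inoue and Yang on purity and pointwise criteria for log-crystalline local systems, based on his theorem for regular prisms. That work may overlap with the regular case here.

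The earlier criterion at generic points becomes false in our setting. For odd $p$, take the log smooth model $\mathbb Z_p\langle s,t\rangle/(st-p^2)$ and the quadratic character defined by $\sqrt s$. It is unramified at both generic points of the special fibre. At $s=t=p$ it is ramified, hence not semistable.

The proof has two main new ideas. First, the towers of $p$-power roots of $t$ and of $t+\pi$ are transversal, so that two crystals which agree over $\mathcal O_C$ descend each other (§§3–4). Second, we present a toric singularity as a torus quotient with *connected* stabilizers. Frobenius then forces the stabilizers to act trivially (§6).

## 2. Preliminaries

### 2.1. Conventions and quoted results

We use the strict absolute log prismatic site [DLMS2, Definition 2.3]. It is functorial also for non-strict morphisms: one keeps the prism and pulls back its log structure [DLMS2, Appendix C]. For a prism $(B,I)$ put
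$$U_B=\operatorname{Spec}B\setminus V(p,I),\qquad \mathcal L(B)=B[1/I]^\wedge_p .$$
An *$F$-crystal*, an *analytic $F$-crystal* and a *Laurent $F$-crystal* are crystals of vector bundles on $\operatorname{Spec}B$, $U_B$ and $\operatorname{Spec}\mathcal L(B)$ respectively, with a Frobenius isomorphism away from $V(I)$. A Laurent $F$-crystal *extends* if it comes from an analytic one.

A prism is *transversal* if $B/I$ is $p$-torsion-free. In that case $B[1/p]\cap\mathcal L(B)=B$, and sections of a vector bundle on $U_B$ inject into its sections over $\mathcal L(B)$. So identities between maps, including cocycle conditions, can be checked over $\mathcal L(B)$. Two $F$-crystals with the same Laurent $F$-crystal $\mathcal M$ *agree* if they define the same submodule of $\mathcal M(B)$ for every transversal $B$.

We use the following known results.

**(F1)** Vector bundles on $\operatorname{Spec}B$, $U_B$ and $\operatorname{Spec}\mathcal L(B)$ satisfy descent for flat covers of bounded prisms [BS23, §2].

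**(F2)** If $B/I\to R'$ is a quasi-syntomic cover, there is a flat cover $B\to B'$ such that $B/I\to B'/I$ factors through $R'$ [BS22, Proposition 7.11].

**(F3)** Étale $\varphi$-modules over $\mathcal L(B)$ are equivalent to $\mathbb Z_p$-local systems on $\operatorname{Spec}(B_{\rm perf}/I)[1/p]$ [BS23, §3].

**(F4)** Theorem B holds when $d=0$ [BS23, DL]. The value of the crystal on $W(k)$ with its Teichmüller log structure is, after inverting $p$, functorially $D_{\rm st}$ of the representation, up to a Frobenius twist and the normalization of $N$. See [DL, §3.1] and [DLMS2, §§3.5–4.1].

**(F5)** In the notation of Theorem B, suppose a representation is de Rham over $K_{(0,\dots,0)}$. Then over some finite extension $K'/K$ it comes from an $F$-crystal on $\mathcal O_{K'}$ with the standard log structure.

Indeed, it is semistable over some $K'$ by Morita [Mo]; see also [Oh]. By Epp's theorem [Ep] we may enlarge $K'$ so that it has a uniformizer lying in a $p$-adic subfield. For such fields, lattices in semistable representations come from log prismatic $F$-crystals by [DLMS2, Theorem 1.7].

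### 2.2. Framings

A *framing* of $X=\operatorname{Spf}R$ is a triple $(A,E,P)$ with the following properties.

* $P=P_0\oplus\mathbb Z^c$, where $P_0$ is a sharp fs monoid.
* $(A,(E))$ is a noetherian prism with $A/E=R$.
* There is given a flat $\delta$-map $\mathbb Z_p[P]\to A$ inducing a chart of $X$, and its relative Frobenius is an isomorphism. Here the monomials $t^q$ satisfy $\delta(t^q)=0$.

Such a map is $p$-adically formally étale. If $X$ is regular, we may take $P_0$ free. Then $A$ is regular and $\varphi:A\to A$ is finite free.

**Lemma 2.1.** *Framings exist étale locally on $X$.*

*Proof.* Fix a point $x$ and, étale locally, a chart $P_0\cong\overline M_{X,\bar x}$. The ring $R_x/(t^q:q\in P_0\setminus0)$ is regular of dimension $s=\dim R_x-\operatorname{rank}P_0$. Choose units $t_1,\dots,t_c$ such that $t_1-1,\dots,t_s-1$ are regular parameters of this ring and $t_{s+1},\dots,t_c$ lift a $p$-basis of $k(x)$. The resulting chart $P$ satisfies $\Omega_{(R/p)/\mathbb F_p[P]}\otimes k(x)=0$.

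By [Ga, Remark 13.6], $R/p$ is locally a quotient of a regular ring with a finite $p$-basis. That ring lifts to a $p$-complete flat formally smooth $\mathbb Z_p$-algebra $S$ [dJ, §1], and we obtain a surjection $S\langle P\rangle\to R$. Its kernel contains elements whose differentials form a basis, at $x$, of the differentials relative to $\mathbb Z_p[P]$. Divide by these elements and localize. This gives a noetherian $p$-complete ring $A_0\twoheadrightarrow R$ that is formally étale over $\mathbb Z_p[P]$ modulo every $p^m$.

Thus $A_0$ has a unique compatible $\delta$-structure. It is flat over $\mathbb Z_p[P]$, with geometrically regular fibres modulo $p$ (EGA $0_{\rm IV}$, 19.7.1 and 22.5.8). Modulo $p$ the relative Frobenius is flat, by the Radu–André theorem. It is also finite, unramified and a universal homeomorphism. So it is an isomorphism modulo $p$, and hence an isomorphism.

Let $\mathfrak n$ be the $\delta$-ideal generated by the $t^q$ with $q\in P_0\setminus0$ and by $t_1-1,\dots,t_s-1$. The local ring $A_{0,x}/(p,\mathfrak n)$ and its residue field are both formally étale over $\mathbb F_p(t_{s+1},\dots,t_c)$, so they are equal. Hence $A_{0,x}$ is log regular of dimension $\dim R_x+1$.

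Since $\mathfrak n$ generates the maximal ideal of $R_x$, the kernel of $A_{0,x}\to R_x$ contains an element $E\equiv p \bmod \mathfrak n$. Then $\delta(E)$ is a unit, and $A_{0,x}/E$ is log regular of dimension $\dim R_x$. Log regular local rings are normal domains [Ka, 4.1]. So $E$ is a nonzerodivisor and $A_{0,x}/E=R_x$. Now localize and complete along $E$. ∎

**Lemma 2.2.** *A framing $A$ covers the final object of the prismatic topos. Its self-product is*
$$A^{(1)}=A[v_1,\dots,v_n]\Big\{\frac{v_1-1}E,\dots,\frac{v_n-1}E\Big\}^\wedge,\qquad\delta(v_i)=0,$$
*where the $v_i$ correspond to a basis $q_i$ of $P^{\rm gp}$. The projections are the inclusion $p_0$ and the map $p_1$ with $p_1(t^q)=t^qv^q$. Through either projection, $A^{(1)}$ is the $(p,E)$-completion of a free $A$-module.*

*Proof.* Let $(B,I,M_B)$ be an object of the site. The map $\Gamma(M_B)\to\Gamma(M_{B/I})$ is an exact $(1+I)$-torsor [DLMS2, Lemma 2.1]. As $P^{\rm gp}$ is free, the chart lifts to $\beta:P\to\Gamma(M_B)$.

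By formal étaleness, a map from $A$ to a prism $B'$ over $B$ is the same as a lift of the chart that is killed by $\delta_{\log}$. Every lift has the form $\beta v$ with $v:P^{\rm gp}\to1+IB'$. The condition on it is
$$\delta(v_i)=-v_i^p\,\frac{\delta_{\log}\beta(q_i)}{1+p\,\delta_{\log}\beta(q_i)}.$$
So the product of $A$ and $B$ is $B[v_i]\{(v_i-1)/I\}^\wedge$, formed with this $\delta$-structure.

This ring is completely flat over $B$ [BS22, Proposition 3.13]. Modulo $(p,I)$ it has an exhaustive increasing filtration whose graded pieces are twists of the divided powers of $(B/(p,I))^n$ [BS22, Example 7.9]. It is therefore a cover of $B$, and it is topologically free when $I$ is principal. The assertion for $p_1$ follows by symmetry. ∎

Thus crystals are described by descent data on the transversal prisms $A^{(j)}$ of the Čech nerve. If $R$ is a discrete valuation ring, then $A$ is regular local of dimension two, so analytic $F$-crystals are the same as $F$-crystals.

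### 2.3. Étale realization

Laurent $F$-crystals are equivalent to $p$-Kummer local systems, compatibly with pullback. This is [KY, Theorem 7.36] as amended in its corrigendum; see also [Pe, §1]. We recall the construction for framed $X$.

Put $Z_m=\operatorname{Spec}\big(R[1/p]\otimes_{\mathbb Z[P]}\mathbb Z[p^{-m}P]\big)$. It is a Kummer étale torsor over $Z_0$ under $G_m=\operatorname{Hom}(P^{\rm gp},\mu_{p^m})$. A finite local system is $p$-Kummer exactly when it becomes an ordinary étale local system on some $Z_m$. So $p$-Kummer local systems are descent data of étale local systems on $Z_\infty\times G_\infty^\bullet$.

On the other hand, $(A^{(j)}_{\rm perf}/E)[1/p]$ is the uniform completion of $\mathcal O(Z_\infty\times G_\infty^j)$. For $j=0$ this follows from the relative Frobenius condition. In general both rings are perfectoid and have the same perfectoid points, because in a perfect prism the solutions of $\delta(v)=0$, $v\equiv1\bmod I$ are the $[\epsilon]$ with $\epsilon\in\mathbb Z_p(1)$. This completion does not change finite étale covers, so (F3) gives the equivalence. The same computation for the product of two framings gives independence of the framing and compatibility with pullback.

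**Lemma 2.3.** *Log inertia acts unipotently on the realization $L$ of an analytic $F$-crystal.*

*Proof.* Every point of $Z_0$ underlies a map $R\to\mathcal O_C$, with $C$ complete and algebraically closed. Lift it to $z\in Z_\infty(C)$. Log inertia acts through the stabilizer of $z$ in $G_\infty(C)$.

An element $\gamma$ of this stabilizer defines a map $A^{(1)}\to A_{\inf}=W(\mathcal O_C^\flat)$, with $v^q\mapsto[\gamma(q)]$, that equalizes $p_0$ and $p_1$. The descent datum therefore gives an automorphism $g$ of a finite projective $A_{\inf}[1/p]$-module. Over $W(C^\flat)[1/p]$ it is the action of $\gamma^{\pm1}$ on $L_z$. So its characteristic polynomial has coefficients in $\mathbb Z_p$.

The composite $A^{(1)}\to A_{\inf}\to W(k_C)$ sends every $v_i$ to $1$, and so factors through the diagonal. Hence $g$ specializes to the identity, and all its eigenvalues are $1$. ∎

## 3. Ramified change of log structure over $\mathcal O_C$

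For a transversal prism $(B,(E))$ put $S=S(B)=B\langle y\rangle/(py-E)$. The sequences $(p,py-E)$ and $(y,py-E)$ are regular, so $p$ and $y$ are nonzerodivisors in $S$. The ring $S$ is $p$-adically complete, and
$$S/y=B/E,\qquad S/p=(B/(p,E))[y].$$
Each $S/y^m$ is $p$-torsion-free and $S/p$ is $y$-adically separated. Hence $S$ is $y$-adically separated.

Induction on $m$ shows that the preimage of $E^mS[1/p]$ in $B$ is $E^mB$. In particular $B\subset S$. In the same way, if a map $B\to B'$ of transversal prisms is injective modulo $E$, then
$$S(B)\subset S(B'),\qquad S(B)[1/pE]\cap S(B')[1/p]=S(B)[1/p].\tag{3.1}$$
Frobenius extends to $S$ by $\varphi(y)=\delta(E)+p^{p-1}y^p$. This is a unit, so $\varphi^j(E)\in pS^\times$ for all $j\ge1$.

The next lemma is the boundedness lemma of Du–Liu [DL, §2.2], which Pham [Ph] adapted to transversal prisms. We include a short proof.

**Lemma 3.1.** *If $f\in M_r(S[1/p])$ satisfies $f=U\varphi(f)V$ with $U,V\in M_r(B[1/E])$, then $f\in M_r(B[1/p])$.*

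*Proof.* Every element of $\varphi(S)$ is a series $\sum b_i(E^p/p)^i$ with $b_i\in B$ tending to $0$ $p$-adically. Hence
$$\varphi(E^mS)\subset p^m\varphi(S)\subset B+E^{pm}S.$$
Write $E^hf=U'\varphi(f)V'$ with $U',V'$ over $B$, and fix $m>h$. After scaling by a power of $p$, the entries of $f$ lie in $B+E^mS$. Those of $E^hf$ then lie in $B+E^{pm}S$. Since $B\cap E^hS=E^hB$, those of $f$ lie in $B+E^{pm-h}S$.

As $pm-h>m$, we can iterate and write $f=b_m+E^ms_m$ for every $m$. The $b_m$ converge $E$-adically to some $b\in M_r(B)$. The entries of $f-b$ lie in $\bigcap E^mS\subset\bigcap p^mS=0$. ∎

Let $C$ be complete and algebraically closed. Let $\pi$ be a uniformizer of a $p$-adic subfield of $C$, and let $\varpi^e=\pi$. Put $Y=(\operatorname{Spf}\mathcal O_C,\pi^{\mathbb N})$ and $Y_e=(\operatorname{Spf}\mathcal O_C,\varpi^{\mathbb N})$.

**Proposition 3.2.** *Let $\Lambda_0,\Lambda_1$ be $F$-crystals on $Y$ with the same Laurent $F$-crystal. If they agree on $Y_e$, then they agree on $Y$.*

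*Proof.* Let $E$ generate the kernel of $\theta:A_{\inf}\to\mathcal O_C$. Choose $\varpi^\flat$ and put $\pi^\flat=(\varpi^\flat)^e$. Using variables killed by $\delta$, define
$$\begin{aligned}B&=A_{\inf}[u]\Big\{\tfrac{u-[\pi^\flat]}E\Big\}^\wedge,& B_e&=A_{\inf}[w]\Big\{\tfrac{w-[\varpi^\flat]}E\Big\}^\wedge,\\ D&=A_{\inf}[v]\Big\{\tfrac{v-1}E\Big\}^\wedge,& D_e&=A_{\inf}[v']\Big\{\tfrac{v'-1}E\Big\}^\wedge.\end{aligned}$$
They form a commutative square under $u\mapsto w^e$, $u\mapsto[\pi^\flat]v$, $w\mapsto[\varpi^\flat]v'$ and $v\mapsto v'^e$.

These rings are base changes of the rings $A^{(2)}$ and $A^{(2)}_{\rm st}$ of [DL, §§2.2–2.3]. By the computation there, each is, modulo $E$, the completed divided power polynomial ring over $\mathcal O_C$ on the displayed fraction. The maps $B\to B_e$ and $D\to D_e$ scale this variable by $e\varpi^{e-1}$ and by $e$. So they are injective modulo $E$, and hence injective.

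With the log structure given by $u$, the prism $B$ covers the final object over $Y$. Indeed, every prism over $Y$ is an $A_{\inf}$-algebra, and flat locally the generator of the log structure has a lift killed by $\delta_{\log}$, as in Lemma 2.2.

The ring $B$ is local. Let $f\in GL_r(\mathcal L(B))$ compare bases of $\Lambda_0(B)$ and $\Lambda_1(B)$. It satisfies $f=U\varphi(f)V$ with $U,V\in GL_r(B[1/E])$. By symmetry it suffices to show that $f$ has entries in $B$. The prisms $B_e$ and $D$ come from objects over $Y_e$, with log structures given by $w$ and by $[\varpi^\flat]$. So the images $f_{B_e}$ and $f_D$ have entries in $B_e$ and $D$.

*Step 1: some $\varphi^j(f_{B_e})$ has entries in $S=S(B)$.* Put $\tilde B=B[w]/(w^e-u)$ with $\delta(w)=0$, and put $\tilde S=S(\tilde B)=\bigoplus_{i<e}Sw^i$. The completed divided power envelope $\tilde B_{\rm cr}$ of $\tilde B$ along $E$ is a crystalline prism [BS22, Corollary 2.39], and it maps to $\tilde S$.

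Both $w$ and $[\varpi^\flat]$ are nilpotent in $\tilde B_{\rm cr}/p$. So for large $n$, the map $\varphi^n:A_{\inf}[w]\to\tilde B_{\rm cr}$ sends $E$ and $w-[\varpi^\flat]$ into $(p)$. The universal property of $B_e$ then gives a $\varphi$-equivariant map $\sigma:B_e\to\tilde S$. By uniqueness in that property, $\sigma$ restricts to $\varphi^n$ on $B$, and its composite with $\tilde S\to S(B_e)$ is $\varphi^n$. The matrix $g=\sigma(f_{B_e})$ satisfies
$$g=\varphi^n(U)\,\varphi(g)\,\varphi^n(V).$$

Write $e=p^ke'$ with $p\nmid e'$. The decomposition $\tilde S=S[w^{e'}]\oplus\bigoplus_{e'\nmid i}Sw^i$ is $\varphi$-stable. So the second component $g'$ of $g$ satisfies the same equation. There is a constant $c$ such that $\varphi^j(U)$ and $\varphi^j(V)$ have entries in $p^{-c}S$ for all $j\geq1$. Iterating $m$ times gives
$$p^{2cm}g'\in w^{p^m}M_r(\tilde S).$$
Some power of $w$ lies in $p\tilde S$, so letting $m\to\infty$ shows $g'=0$. Thus $g$ has entries in $S[w^{e'}]$, and $\varphi^k(g)$ has entries in $S$. This proves Step 1 with $j=n+k$.

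*Step 2: $f_{B_e}$ comes from $B[1/p]$.* Iterating the equation for $f$ and using Step 1, we see that $f_{B_e}$ has entries in $S[1/pE]$. By (3.1) it has entries in $S[1/p]$. By Lemma 3.1 it is the image of a matrix $f'\in M_r(B[1/p])$ satisfying $f'=U\varphi(f')V$.

*Step 3: $f'=f$.* The matrices $f'$ and $f_D$ have the same image over $D_e[1/p]$, so they are equal over $D[1/p]$. For large $a$, the matrix $p^a(f-f')$ is thus a morphism of étale $\varphi$-modules over $\mathcal L(B)$ that vanishes over $\mathcal L(D)$.

Let $C'/C$ be complete and algebraically closed. Any map of prisms $B\to W(\mathcal O_{C'}^\flat)$ over $A_{\inf}$ sends $u$ to a Teichmüller element lifting $\pi$. That element is $[\pi^\flat\epsilon]$ for some $\epsilon\in\mathbb Z_p(1)$, so the map factors through $D$. By (F3), the morphism $p^a(f-f')$ is zero. Hence $f$ has entries in $B[1/p]\cap\mathcal L(B)=B$. ∎

## 4. Discrete valuation rings

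**Proposition 4.1.** *In the setting of Theorem B, a representation that is semistable (resp. crystalline) over every $K_a$ comes from an $F$-crystal for the standard (resp. trivial) log structure.*

*Proof.* We use induction on $d$; the case $d=0$ is (F4). Let $\mathcal M$ be the Laurent $F$-crystal of the representation, and let $C=\widehat{\overline K}$. For $i=0,1$, let $K^i\subset C$ be the completion of $K((t_1+i\pi)^{1/p^\infty})$.

Each $K^i$ has uniformizer $\pi$, and $t_2,\dots,t_d$ lift a $p$-basis of its residue field. By induction, $\mathcal M$ comes from an $F$-crystal $\Lambda_i$ over $\mathcal O_{K^i}$. The map $\operatorname{Spf}\mathcal O_{K^i}\to\operatorname{Spf}\mathcal O_K$ is strict.

*Step 1: $\Lambda_0$ and $\Lambda_1$ agree over $\mathcal O_C$, with the log structure pulled back from $\mathcal O_K$.* Let $F_i\subset C$ be one of the fields $K_a$ containing $K^i$. Take a finite extension $K'\subset C$ of $K$ and a log $F$-crystal $\Lambda'$ as in (F5). By full faithfulness in (F4), $\Lambda_i$ and $\Lambda'$ agree over $\mathcal O_{F_iK'}$ with its standard log structure.

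Choose $e$ divisible by the ramification indices of both $F_iK'/K$. Then $Y_e$ maps compatibly to all these log formal schemes, so $\Lambda_0$ and $\Lambda_1$ agree on $Y_e$. In the logarithmic case, apply Proposition 3.2. In the other case, evaluate on $(A_{\inf},[\varpi^\flat]^{\mathbb N})$, whose underlying prism is initial among prisms over $\mathcal O_C$.

*Step 2: the map $\mathcal O_{K^0}\widehat\otimes_{\mathcal O_K}\mathcal O_{K^1}\to\mathcal O_C$ is a quasi-syntomic cover.* Put $\tau=t_1^{1/p^n}$. The ring $\mathcal O_K[\tau]$ is a discrete valuation ring with uniformizer $\pi$. Over it, the polynomial
$$(z+\tau)^{p^n}-(t_1+\pi)$$
is Eisenstein in $z$. Hence $\mathcal O_K[t_1^{1/p^n}]\otimes_{\mathcal O_K}\mathcal O_K[(t_1+\pi)^{1/p^n}]$ is the ring of integers of a finite extension of $K$.

So the map in question is a completed filtered colimit of finite extensions of complete discrete valuation rings. These are faithfully flat local complete intersections, which proves the claim. For the same reason, each $\mathcal O_K\to\mathcal O_{K^i}$ is a quasi-syntomic cover.

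*Step 3: descent.* Let $(B,I)$ be a transversal object over $\mathcal O_K$ that admits $\mathcal O_K$-maps $\alpha_i:\mathcal O_{K^i}\to B/I$ for both $i$. By strictness, each $\alpha_i$ defines a lattice $\Lambda_i(B,\alpha_i)\subset\mathcal M(B)$.

By Step 2 and (F2), the pair $(\alpha_0,\alpha_1)$ extends to a map from $\mathcal O_C$ after a flat cover of $B$. Step 1 and (F1) give
$$\Lambda_0(B,\alpha_0)=\Lambda_1(B,\alpha_1).$$
The left side does not involve $\alpha_1$, and the right side does not involve $\alpha_0$. So this lattice is independent of both choices. It is compatible with base change and with Frobenius.

By (F2), every transversal object has a flat cover admitting such maps. The lattices therefore descend, by (F1), to all transversal objects. Their values on the Čech nerve of a framing define the required $F$-crystal. ∎

## 5. Full faithfulness and the regular case

Let $X$ be framed, and let $\Xi$ be the set of generic points of its special fibre. For $\xi\in\Xi$, the completed local ring $\mathcal O_{K_\xi}$ is a discrete valuation ring with trivial or standard log structure. Put $A_\Xi=\prod_\xi\widehat A_\xi$.

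Since $R$ is normal, $R/p$ has no embedded primes. The ring $A/(p^n,E^m)$ is a successive extension of copies of $R/p$, so it injects into $A_\Xi/(p^n,E^m)$. Consequently
$$A/p^n=(A/p^n)[1/E]\cap A_\Xi/p^n,\qquad A=\mathcal L(A)\cap A_\Xi.\tag{5.1}$$

**Proposition 5.1.** *Étale realization is fully faithful for every $X$ as in §1.*

*Proof.* We may assume that $X$ is framed. Faithfulness follows from transversality. Let $\mathcal V$ be the Hom bundle on $U_A$ of two analytic $F$-crystals. Let $s\in\mathcal V(\mathcal L(A))$ come from a map of their Laurent $F$-crystals.

By (F2), $\widehat A_\xi$ has a flat cover lying over the ring of integers of the $p$-adic field $(K_\xi)_{(0,\dots,0)}$. By (F4) and (F1), $s$ extends over $U_{A_\Xi}$.

Dualizing a presentation of $\mathcal V^\vee$ on the quasi-affine scheme $U_A$ gives a sequence $0\to\mathcal V\to\mathcal O^a\to\mathcal O^b$ that is exact after any pullback. Applying (5.1) to the coordinates of $s$ shows that $s\in H^0(U_A,\mathcal V)$. ∎

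Theorem B now follows from Propositions 4.1 and 5.1 and from (F4).

**Proposition 5.2.** *Suppose $X$ is regular. A Laurent $F$-crystal that extends over every $\mathcal O_{K_\xi}$ extends over $X$.*

The construction by intersection follows [DLMS2] and [Guo, Theorem E]. The use of minimal lattices is modelled on [Bl].

*Proof.* Local extensions glue by Proposition 5.1. So we may assume that $A$ is a regular domain and that $\varphi$ is finite free. Let $\mathcal M$ be the value of the Laurent $F$-crystal on $A$, of rank $r$. Let $\mathfrak M_\Xi$ be the value of the given extensions on $A_\Xi$.

Identify $\varphi^*\mathcal M$ with $\mathcal M$, and choose $h\ge1$ with $E^h\mathfrak M_\Xi\subset\varphi^*\mathfrak M_\Xi\subset E^{-h}\mathfrak M_\Xi$. Put
$$\mathfrak M_n=\mathcal M/p^n\cap\mathfrak M_\Xi/p^n,\qquad\mathfrak M=\varprojlim\mathfrak M_n=\mathcal M\cap\mathfrak M_\Xi.$$
Since $\varphi^*$ commutes with intersections, the same two inclusions hold for $\mathfrak M_n$ and $\mathfrak M$. Clearly $\mathfrak M_n[1/E]=\mathcal M/p^n$. Embedding $\mathcal M$ as a summand of a free module and using (5.1) shows that $\mathfrak M_n$ is finitely generated. Since $\mathfrak M/p^n\subset\mathfrak M_n$ and $\mathfrak M$ is $p$-adically separated, $\mathfrak M$ is finitely generated too.

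*Step 1: $\mathfrak M\otimes_A\mathcal L(A)=\mathcal M$.* Let $\mathcal S_n$ be the set of submodules $N\subset\mathfrak M_n$ with $N[1/E]=\mathcal M/p^n$ and $E^hN\subset\varphi^*N$. Put $f_n=E^{2hp^{n-1}}$, so that $\varphi(f_n)\equiv f_n^p\bmod p^n$.

Suppose $N\in\mathcal S_n$ contains $f_n^a\mathfrak M_n$ with $a\ge3$. Then
$$\varphi^*(f_n^{a-1}\mathfrak M_n)\subset f_n^{a+1}E^{-h}\mathfrak M_n\subset E^hN\subset\varphi^*N.$$
By faithful flatness, $N$ contains $f_n^{a-1}\mathfrak M_n$. So every member of $\mathcal S_n$ contains $f_n^2\mathfrak M_n$, and the intersection $N_n$ of all members is again a member.

The image of $N_{n+1}$ modulo $p^n$ lies in $\mathcal S_n$, so it contains $N_n$. Every element of $N_n$ therefore lifts to $\mathfrak M$. We obtain
$$f_n^2\mathfrak M_n\subset\mathfrak M/p^n\subset\mathfrak M_n,\tag{5.2}$$
which proves the claim.

*Step 2: the descent datum.* The projections $p_0,p_1$ agree modulo $E$. So they define the same completed localization $A^{(1)}_\Xi$, and over it the descent datum identifies $p_0^*\mathfrak M_\Xi$ with $p_1^*\mathfrak M_\Xi$. It suffices to show that $p_i^*\mathfrak M=p_i^*\mathcal M\cap p_i^*\mathfrak M_\Xi$.

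Choose a topological basis of $A^{(1)}$ over $A$ via $p_i$. An element of the intersection has coordinates $s_j\in\mathcal M\cap\mathfrak M_\Xi=\mathfrak M$, and they tend to $0$ in $\mathfrak M_\Xi$. So for any $n$ and $m$, almost all $s_j\bmod p^n$ lie in $E^m\mathfrak M_n$. By (5.2), $s_j\to0$ in $\mathfrak M$. Such families are exactly the elements of $p_i^*\mathfrak M$.

*Step 3: $\mathfrak M[1/p]$ is projective.* Put $J=A\cap\operatorname{Fitt}_r(\mathfrak M)A[1/p]$. This ideal is nonzero, and we must show that $J=A$. Frobenius and the descent datum give
$$\varphi(J)A[1/pE]=JA[1/pE],\qquad p_0(J)A^{(1)}[1/p]=p_1(J)A^{(1)}[1/p].\tag{5.3}$$

We first show that $J$ is a $\delta$-ideal. For $j\ge1$, the element $\varphi^j(E)$ is $p$ times a unit modulo $E$. So the divisors $V(\varphi^jE)$ are pairwise disjoint in $\operatorname{Spec}A[1/p]$.

Suppose an associated prime $\mathfrak p_0$ of $A/J$ contains $E$. Choose primes $\mathfrak p_j$ with $\varphi^{-1}(\mathfrak p_{j+1})=\mathfrak p_j$. Then $\mathfrak p_j\in V(\varphi^jE)$. By finite flatness and (5.3), all the $\mathfrak p_j$ are associated to $A/J$. They are distinct, which is impossible. Thus $pE$ is a nonzerodivisor on $A/J$. It follows that $\varphi(J)\subset J$ and $\delta(J)\subset J$.

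Now suppose $J$ lies in a maximal ideal $\mathfrak m$, and put $W=W(\overline{A/\mathfrak m})$. The canonical $\delta$-map $a:A\to W$ kills $J$ and sends $E$ to $p$ times a unit.

Let $t_i$ be the coordinates of $P=\mathbb N^{n-c}\oplus\mathbb Z^c$, and let $\mathfrak q\subset A_{\mathfrak m}$ be generated by those $t_i$ that lie in $\mathfrak m$. For each remaining index take a variable $y_i$. Formal étaleness gives a lift of $a$,
$$b:A_{\mathfrak m}/\mathfrak q\longrightarrow W[[y_i]],\qquad b(t_i)=a(t_i)(1+y_i).$$
Both rings are $p$-adically formally étale over $\mathbb Z_p[t_i:t_i\notin\mathfrak m]$. So the local map $b$ is flat, hence injective. In particular $\mathfrak q$ is prime and $pE\notin\mathfrak q$.

Consider the crystalline prism $W[[y_i]]/(y_i)_i^N$, with $\delta(1+y_i)=0$. The elements $v_i=(1+y_i)^{p^N}$ are congruent to $1$ modulo $p$. Together with $v_i=1$ for the other indices, they define a map from $A^{(1)}$ to this prism. Its two restrictions to $A$ are $a$ and $\psi\circ b$, where $\psi$ is the injective $W$-algebra map $y_i\mapsto(1+y_i)^{p^N}-1$.

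By (5.3), $b(J)$ vanishes in this quotient for every $N$. Hence $J\subset\mathfrak q$. Frobenius is injective on $A_{\mathfrak m}/\mathfrak q$, so it acts on $A_{\mathfrak q}$, and $\varphi(\mathfrak q)\subset\mathfrak q^p$. The first equality in (5.3) now gives $J\subset\bigcap_m\mathfrak q^{p^m}A_{\mathfrak q}=0$, a contradiction.

Finally, $\operatorname{Spec}A[1/p]$ and $\operatorname{Spec}\mathcal L(A)$ form a flat cover of $U_A$. So $\mathfrak M$ is a vector bundle on $U_A$, with Frobenius and descent datum. ∎

## 6. Toric singularities

Let $X$ have a framing $(A,E,P)$ with $P_0$ arbitrary. We use a variant of Cox's quotient construction [Co], taking all generators of the dual monoid in place of its extremal rays.

Let $H$ be the minimal generating set of the monoid $\operatorname{Hom}(P,\mathbb N)$. Evaluation embeds $P$ in $Q=\mathbb N^H\oplus\mathbb Z^c$, and $P=Q\cap P^{\rm gp}$.

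For a face $\tau\subset P$, let $H_\tau$ be the set of $h\in H$ that vanish on $\tau$. It generates the monoid $\operatorname{Hom}(P/\tau,\mathbb N)$, and hence the group $\operatorname{Hom}(P^{\rm gp}/\tau^{\rm gp},\mathbb Z)$. Dualizing, we find that
$$\Gamma_\tau=\operatorname{coker}(P^{\rm gp}\to\mathbb Z^{H_\tau})\quad\text{is torsion-free.}\tag{6.1}$$
In particular $\Gamma=Q^{\rm gp}/P^{\rm gp}$ is free.

The ring $A^\natural=A\otimes_{\mathbb Z[P]}\mathbb Z[Q]$ is $\Gamma$-graded. Its degree-zero part is $A$, and every graded piece is finite over $A$. Let $A'$ be its $(p,E)$-completion, and put $X'=\operatorname{Spf}A'/E$ with chart $Q$.

The map $X'\to X$ is log smooth. So $X'$ is log regular [Ka, 8.2], and it is regular because $Q/Q^\times$ is free. Before completion it is a torus bundle over the dense locus where the log structure is trivial, so it is flat over $\mathbb Z_p$. The triple $(A',E,Q)$ is a framing of $X'$.

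**Proposition 6.1.** *A Laurent $F$-crystal on $X$ extends if its pullback to $X'$ does.*

*Proof.* We may assume constant rank $r$. Let $\mathcal M$ and $\mathcal M'$ be the values on $A$ and $A'$. Let $\mathfrak M'\subset\mathcal M'$ be the finite $A'$-module of sections of the extension over $U_{A'}$.

*Step 1: the grading.* Let $A''$ be the completion of $A'[\Gamma]$, framed by $Q\oplus\Gamma$. The inclusion $\iota$ and the coaction $\rho$ are flat maps of log prisms $A'\to A''$, and they agree on $A$. By Proposition 5.1 and flat base change, $\iota^*\mathfrak M'=\rho^*\mathfrak M'$ inside $\mathcal M\otimes\mathcal L(A'')$.

So every element of $\mathfrak M'$ is a convergent sum of homogeneous elements of $\mathfrak M'$. Put $N=\bigoplus_{\chi\in\Gamma}\mathfrak M'_\chi$. Taking homogeneous generators and relations shows that $N$ is a finite graded $A^\natural$-module with $N\otimes_{A^\natural}A'=\mathfrak M'$.

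A finite graded module with zero completion is zero, by Nakayama's lemma in each degree. Since the Fitting ideals of $N$ are graded, projectivity of $\mathfrak M'[1/p]$ implies that of $N[1/p]$.

For large $h$, the map $\Phi=E^h\varphi$ preserves $N$, and $E^{2h}N\subset A^\natural\Phi(N)$. It multiplies degrees by $p$. Put $g_m=(E\varphi(E)\cdots\varphi^{m-1}(E))^{2h}$. Iterating gives
$$g_mN\subset\sum_{\chi\in p^m\Gamma}A^\natural N_\chi.\tag{6.2}$$

*Step 2: $N[1/p]$ is generated in degree zero.* Fix a maximal ideal $\mathfrak m$ of $A[1/p]$. Let $\tau=\{q\in P:t^q\notin\mathfrak m\}$, and let $\mathfrak a\subset A^\natural$ be generated by the coordinates $t_j$ with $j\in H_\tau$.

For the coarser grading by $\Gamma_\tau$, the ring $A^\natural/\mathfrak a$ lies in degree zero. So $(N/\mathfrak aN)[1/p]$ is a direct sum of projective modules $\overline N_\lambda$ over $(A^\natural/\mathfrak a)[1/p]$, indexed by $\lambda\in\Gamma_\tau$. If $\lambda\ne0$, then by (6.1) there is an $m$ with $\lambda\notin p^m\Gamma_\tau$. By (6.2), $g_m$ kills $\overline N_\lambda$.

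But $g_m$ is a nonzerodivisor in $A^\natural/\mathfrak a$. Indeed, this ring embeds in the regular $\delta$-ring $A'/\mathfrak aA'$, where each $\varphi^i(E)$ is distinguished and hence nonzero on every component. Thus $\overline N_\lambda=0$ for $\lambda\neq0$.

Now localize at $\mathfrak m$. Each $t_j$ with $j\notin H_\tau$ divides some $t^q$ with $q\in\tau$, so it becomes a unit. Hence every degree in $\ker(\Gamma\to\Gamma_\tau)$ is the degree of a homogeneous unit, and $(N/\mathfrak aN)_{\mathfrak m}$ is generated in degree zero.

The graded module $\mathcal C=(N/A^\natural N_0)_{\mathfrak m}$ therefore satisfies $\mathcal C=\mathfrak a\mathcal C$. The determinant trick, applied to homogeneous generators, shows that $\mathcal C$ is killed by an element of $1+\mathfrak a_0A_{\mathfrak m}$. The ideal $\mathfrak a_0$ is generated by monomials $t^q$ with $q\notin\tau$, so it lies in $\mathfrak m$. Hence $\mathcal C=0$.

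*Step 3: descent.* Put $\mathfrak M=N_0$. Choose a degree-zero surjection $A^\natural[1/p]^a\to N[1/p]$. It has a graded splitting, and the resulting idempotent has entries in $A[1/p]$. So $\mathfrak M[1/p]$ is projective, and $\mathfrak M[1/p]\otimes_AA'=\mathfrak M'[1/p]$.

Let $\operatorname{pr}:A'\to A$ be the projection to degree zero. It exhibits $\mathfrak M[1/E]/p^n\to\mathcal M/p^n$ as a direct summand of the isomorphism $\mathfrak M'[1/E]/p^n\to\mathcal M'/p^n$. Hence $\mathfrak M\otimes_A\mathcal L(A)=\mathcal M$. So $\mathfrak M$ is a vector bundle on $U_A$, and it pulls back to the given bundle on $U_{A'}$.

It remains to extend Frobenius and the descent datum. Suppose a map of transversal prisms $B\to B'$ has a $B$-linear retraction, and let $\mathcal V$ be a vector bundle on $U_B$. If a section of $\mathcal V$ over $\mathcal L(B)$ extends over $U_{B'}$, then applying the retraction extends it over $U_B$.

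For $A\to A'$ this handles $E^h$ times Frobenius and $E^h$ times its inverse. For the descent datum, extend a basis of $P^{\rm gp}$ to one of $Q^{\rm gp}$. Sending the additional variables $v_i$ to $1$ and then applying $\operatorname{pr}$ gives the required retraction
$$A'^{(1)}\to A'\widehat\otimes_{A,p_0}A^{(1)}\to A^{(1)}.\qquad∎$$

## 7. Proof of Theorem A

Full faithfulness is Proposition 5.1.

For regular $X$, let $\Sigma(X)$ consist of the test points $(K_\xi)_a$ of Theorem B, for all generic points $\xi$ of the special fibre. In general, choose a finite étale covering family of framed $X_j$. Let $\Sigma$ be the union of the images of the sets $\Sigma(X_j')$, with $X_j'$ as in §6.

**(a) ⇒ (b).** Unipotence is Lemma 2.3. A test point defines a log morphism from $\operatorname{Spf}\mathcal O_F$ with its standard log structure. If $x^*M_X$ is trivial, it also defines one from the trivial log structure. Apply (F4).

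**(b) ⇒ (c) and (d).** The prime-to-$p$ inertia has finite image, and a unipotent matrix of finite order in characteristic zero is trivial.

**(c) ⇒ (a).** Goodness is preserved by pullback. So Propositions 4.1 and 5.2 extend the Laurent $F$-crystal of $L$ over each $X_j'$. Proposition 6.1 extends it over each $X_j$. The extensions glue by Proposition 5.1.

**(d) ⇒ (c).** The idea of using constancy of the inertia action comes from work of Shimizu [Sh] and Guo–Yang [GY].

Replacing $X$ by $X_j'$, we may assume that $X=\operatorname{Spf}R$ is regular. Fix $\xi$ and shrink around it. We may then assume that the reduced special fibre is smooth and connected, and that the log structure is either trivial or defined by that fibre. We show that $L$ is good at every test point of this $X$.

By Liu–Zhu's rigidity theorem [LZ, DLLZ], a local system on a connected smooth rigid space over a $p$-adic field is de Rham at all classical points once it is so at one. Apply this to each connected component of the base change of the generic fibre to $(K_\xi)_{(0,\dots,0)}$. It shows that (F5) applies to $L|_{K_\xi}$. We obtain a finite extension $K'/K_\xi$, which we take to be Galois, with group $G$ and inertia subgroup $G_0$.

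After shrinking, $K'$ spreads out to a finite étale $G$-cover of $R[1/p]$. Let $\tilde R$ be the normalization of $R$ in it. Shrinking further, we may assume that $\tilde R$ is regular, that its reduced special fibre $\tilde R/\pi'$ is smooth and connected, and that $\tilde R^{G_0}$ is étale over $R$. By Propositions 5.2 and 5.1, the pullback of $L$ comes from a $G$-equivariant analytic $F$-crystal on $(\operatorname{Spf}\tilde R,\pi'^{\mathbb N})$.

Put $\kappa=(\tilde R/\pi')_{\rm perf}$. Evaluate this crystal on $W(\kappa)$ with its Teichmüller log structure. The result is a finite projective $W(\kappa)[1/p]$-module $\mathcal D$ with Frobenius and a semilinear $G$-action, and $G_0$ acts linearly.

The module $\mathcal D$ also has a monodromy operator $N$. To define it, take the prism $W(\kappa)[\epsilon]/\epsilon^2$ with $\varphi(\epsilon)=p\epsilon$. Multiplying the generator of the log structure by $1+p\epsilon$ is an automorphism of this log prism, and it acts as $1+p\epsilon N$.

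Let $x$ be a test point. Lift it to $\tilde R$ over a finite Galois extension, with inertia group $I_x\subset G_0$. By (F4), $L_x$ is semistable exactly when $I_x$ acts trivially on the corresponding fibre of $\mathcal D$. It is crystalline exactly when, in addition, $N$ vanishes on that fibre.

For $g\in G_0$, the trace of $g$ on $\mathcal D$ lies in $W(\kappa)[1/p]^{\varphi=1}=\mathbb Q_p$. Since $g$ has finite order, it acts trivially on one fibre if and only if it acts trivially on all of them. The elements with this property form a normal subgroup $G_1\subset G$. By (d), $I_x\subset G_1$ for every classical $x$.

Kerz–Schmidt [KS, Proposition 4.1] prove the following. A finite étale cover of a dense open subset of a regular, pure-dimensional, excellent scheme extends to an étale cover if it does so on the normalization of every curve meeting that open subset. The curves in $\operatorname{Spec}R$ that meet $\operatorname{Spec}R[1/p]$ correspond to classical points. So $\tilde R^{G_1}$ is étale over $R$. Therefore $I_x\subset G_1$ for every test point $x$, and every $L_x$ is semistable.

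Finally, suppose the log structure of $X$ is trivial. Every closed point of $\operatorname{Spec}\kappa$ lifts to a classical point, so $N$ vanishes there by (d). Since $\kappa$ is reduced and Jacobson, $N=0$. Hence every $L_x$ is crystalline. ∎
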